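\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathcal L}

\title[Navier-Stokes-Vlasov equations]
{Relaxation of large weak solutions to the inhomogeneous Navier-Stokes-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The incompressible Navier-Stokes-Vlasov equations with density-dependent drag are studied in a bounded domain in two or three dimensions. The wall reflects the particles specularly and absorbs a fraction of them, which may be arbitrarily small. We prove that every finite energy weak solution relaxes: the fluid comes to rest, the particle distribution concentrates at zero velocity, and the energy is $O(1/t)$. The data may be arbitrarily large, vacuum is allowed, and no bound on the particle density is assumed. The result is new also for a homogeneous fluid. Absorption is needed only on a part of the wall that satisfies a geometric control condition. With gravity and absorption on the whole wall, the decay is exponential. Examples show that the geometric condition cannot be dropped and that, in two dimensions, the rate is optimal among bounds linear in the particle mass.
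\end{abstract}

\maketitle

\section{Introduction}

This paper studies the large-time behavior of particles suspended in an incompressible viscous fluid of variable density. The motion is governed by
\begin{gather}
\rho_t+\Dv(\rho u)=0,\qquad \Dv u=0,\label{1}\\
(\rho u)_t+\Dv(\rho u\otimes u)+\nabla p-\mu\Delta u=-\int_{\R^d}\rho(u-v)f\,dv,\label{2}\\
f_t+v\cdot\nabla_xf+\Dv_v\big((\rho(u-v)+g)f\big)=0,\label{3}
\end{gather}
for $(t,x,v)\in(0,\infty)\times\Om\times\R^d$, with $d=2$ or $3$. Here $\rho$, $u$ and $p$ are the density, velocity and pressure of the fluid, $\mu>0$ is its viscosity, and $f$ is the distribution function of the particles. The constant vector $g$ is gravity, and our main case is $g=0$. For constant $\rho$ one recovers the usual Vlasov-Navier-Stokes system of thin sprays and aerosols.

The set $\Om$ is a smooth connected open subset of a flat torus $\T^d$, with nonempty boundary and outward normal $\nu$. This covers every smooth bounded domain of $\R^d$, as well as periodic pipes. We prescribe
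\begin{equation}\label{4}
(\rho,\rho u,f)|_{t=0}=(\rho_0,m_0,f_0)
\end{equation}
and, for $x\in\partial\Om$,
\begin{equation}\label{5}
u(t,x)=0,\qquad f(t,x,v)=\alpha(x)f(t,x,v^*)\quad\text{if } v\cdot\nu(x)<0,
\end{equation}
where $v^*=v-2(v\cdot\nu)\nu$. The continuous function $\alpha:\partial\Om\to[0,1]$ is the probability of reflection. The wall is absorbing if $\alpha\equiv0$ and perfectly reflecting if $\alpha\equiv1$.

Global weak solutions with large data were constructed by Hamdache \cite{H} for a Stokes fluid, in \cite{BDGM,BGM} for a homogeneous Navier-Stokes fluid, and by Wang and Yu \cite{WY} for \eqref{1}-\eqref{5} with $\alpha\equiv1$ and $g=0$. The basic question about these solutions is whether they relax to a monokinetic state. Choi and Kwon \cite{CK} proved exponential relaxation on the torus under the assumption that the particle density $n=\int f\,dv$ stays bounded in $L^{3/2}$. For data near equilibrium, relaxation was established by Han-Kwan, Moussa and Moyano \cite{HMM} on the torus, and by Ertzbischoff, Han-Kwan and Moussa \cite{EHM} in bounded domains with absorbing walls. Further perturbative results concern the whole space \cite{HK,D}, the half-space with gravity \cite{E}, multiphasic solutions \cite{BEH}, and inhomogeneous fluids with small energy or large viscosity \cite{LSZ}.

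Much less is known for large data. On the two-dimensional torus, Danchin and Shou \cite{DS} obtained algebraic decay, with a rate that deteriorates as $f_0$ grows. Other results require diffusion in $v$ \cite{VFP} or a mollified drag force \cite{CS}. To our knowledge, no relaxation theorem for arbitrary weak solutions of the three-dimensional system is available, for any boundary condition, even when $\rho\equiv1$.

Our purpose is to prove such a theorem. Let $g=0$, $\rho_0\le\bar\rho$, and let $M$ be the initial mass of the particles. If $\Om\subset\R^d$ is bounded and $\alpha<1$, we show that the energy of every weak solution satisfies
\begin{equation}\label{6}
E(t)\le 2E_0\,e^{-c\mu t/\bar\rho}+CM\Big(\frac{\bar\rho}{t}+\frac1{t^2}\Big),
\end{equation}
where $c$ and $C$ depend only on $\Om$ and $\alpha$. In particular, relaxation holds in the setting of \cite{EHM} without any smallness, although our rate is algebraic and we do not identify a limiting spatial profile. The same bound holds if $\alpha<1$ only on a part of the wall, provided that no billiard ray is trapped by the remaining part. The perfectly reflecting wall is not covered.

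The difficulty is that the dissipation controls $\nabla u$ and $u-v$, but not $v$. The usual way to close the estimate is the inequality $\int n|u|^2\le C\|n\|_{L^{3/2}}\|\nabla u\|_{L^2}^2$. However, friction contracts phase space, and for large data the known bounds on $\|n\|_{L^{3/2}}$ grow exponentially in time. The density-dependent drag adds a second obstacle, noted in \cite{WY}: there is no friction on the vacuum.

We do not estimate $n$ at all. The drag dissipation bounds the mean square \emph{acceleration} of the particles. A particle that keeps its speed must either reach the absorbing wall or keep turning. Turning dissipates energy, however concentrated the particles are. We make this quantitative with an escape function of the billiard flow that is homogeneous of degree two in $v$.

The tools come from other problems. Escape functions and geometric control belong to the theory of the wave equation \cite{MRS,BLR}. Our simplest multiplier is of the type used for moment lemmas in \cite{LP}. The general one is obtained by a Hahn-Banach argument in the spirit of Sullivan \cite{S}. An exit condition on the trajectories of a given stationary flow was used in \cite{GHM} to prove local stability for the Vlasov-Navier-Stokes system. Our condition involves only $\Om$ and $\alpha$.

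Section 2 contains the a priori estimates, the definitions and the main results. Weak solutions are constructed in Section 3, and their decay is proved in Section 4. Section 5 gives the examples.

\section{A Priori Estimates and Main Results}

We write $\iint$ for the integral over $\Om\times\R^d$. We allow $g\ne0$ only if $\Om$ lies in a ball $B_L\subset\R^d$ centered at the origin, and then set $\Phi(x)=L|g|-g\cdot x\ge0$. If $g=0$, we set $\Phi=0$. Let
\begin{gather*}
E(t)=\frac12\int_\Om\rho|u|^2+\iint f\Big(\frac{|v|^2}2+\Phi\Big),\qquad
D(t)=\mu\int_\Om|\nabla u|^2+\iint\rho f|u-v|^2,\\
\LL=v\cdot\nabla_x+\big(\rho(u-v)+g\big)\cdot\nabla_v,\qquad
\Sigma_+=\{(x,v):x\in\partial\Om,\ v\cdot\nu>0\}.
\end{gather*}

Consider first a smooth solution. Multiplying \eqref{3} by a function $\phi(x,v)$ and using \eqref{5}, we get
\begin{equation}\label{green}
\begin{split}
\iint f(t)\phi={}&\iint f(s)\phi+\int_s^t\!\!\iint f\,\LL\phi\\
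&-\int_{(s,t]\times\Sigma_+}\big(\phi(x,v)-\alpha(x)\phi(x,v^*)\big)\,d\gamma,
\end{split}
\end{equation}
where $d\gamma=(v\cdot\nu)f\,dS\,dv\,dt$ is the outgoing flux. We take $\phi=|v|^2/2+\Phi$, add \eqref{2} multiplied by $u$, and discard the boundary term. This gives
\begin{equation}\label{energy}
E(t)+\int_s^tD\le E(s).
\end{equation}
Next suppose that $\Om\subset B_L$, $\alpha=0$ and $g=0$. The choice $\phi=2L|v|^2-|v|\,x\cdot v\ge0$ gives
\[
\frac{d}{dt}\iint f\phi+\iint f|v|^3\le 6L\iint\rho f|u-v||v|.
\]
This supplies the control of $v$ that is missing from \eqref{energy}.

We assume throughout that, for some $\bar\rho>0$,
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\le\bar\rho,\qquad m_0=0\ \text{ on }\{\rho_0=0\},\qquad |m_0|^2/\rho_0\in L^1(\Om),\\
f_0\ge0,\qquad (1+|v|^2)f_0\in L^1(\Om\times\R^d).
\end{gathered}
\end{equation}
We set
\[
M=\iint f_0,\qquad E(0)=E_0=\int_\Om\frac{|m_0|^2}{2\rho_0}+\iint f_0\Big(\frac{|v|^2}{2}+\Phi\Big),
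\]
and denote by $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$ in $\Om$.

\begin{Definition}\label{D1}
A triple $(\rho,u,f)$ is a \emph{weak solution} of \eqref{1}-\eqref{5} if:
\begin{itemize}
\item $0\le\rho\le\bar\rho$, $\rho\in C([0,\infty);L^1(\Om))$, $\rho(0)=\rho_0$, $u\in L^2(0,\infty;H^1_0(\Om))$, and \eqref{1} holds in distributions;
\item $f\ge0$ is weakly continuous in time with values in $L^1$, $f(0)=f_0$, and $(1+|v|^2)f\in L^\infty(0,\infty;L^1(\Om\times\R^d))$;
\item there is a null set $\mathcal N\subset(0,\infty)$ such that \eqref{energy} holds for all $0\le s<t$ outside $\mathcal N$;
\item for every divergence-free $\varphi\in C_c^\infty(\Om;\R^d)$ and almost every $t$,
\begin{equation}\label{mom}
\begin{split}
\int_\Om\rho u(t)\cdot\varphi={}&\int_\Om m_0\cdot\varphi+\int_0^t\!\!\int_\Om(\rho u\otimes u-\mu\nabla u):\nabla\varphi\\
&-\int_0^t\!\!\iint\rho f(u-v)\cdot\varphi;
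\end{split}
\end{equation}
\item there is a measure $\gamma\ge0$ on $(0,\infty)\times\Sigma_+$, finite on bounded sets, such that \eqref{green} holds for all $0\le s<t$ and all $\phi\in C^1_c(\overline\Om\times\R^d)$.
\end{itemize}
\end{Definition}

Note that \eqref{energy} makes $\rho f|u-v|(1+|v|)$ integrable on bounded time intervals.

Let $\Gamma=\{x\in\partial\Om:\alpha(x)<1\}$ be the absorbing part of the wall.

\begin{Definition}\label{D2}
A \emph{trapped ray} is a Lipschitz curve $X:[0,\infty)\to\overline\Om$ such that
\[
|\dot X|=1\ \text{ a.e.},\qquad \ddot X=-\nu(X)\,\lambda\ \text{ in }\mathcal D'(0,\infty),
\]
where $\lambda\ge0$ is a locally finite measure carried by $\{t:X(t)\in\partial\Om\setminus\Gamma\}$. We say that \emph{condition} (G) holds if there is no trapped ray.
\end{Definition}

Thus a trapped ray is a billiard trajectory, possibly gliding along the wall, that is never deflected by $\Gamma$. Condition (G) holds if $\Om\subset\R^d$ is bounded and $\Gamma=\partial\Om$. More generally, it holds for such $\Om$ if
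\[
\Gamma\supset\{x\in\partial\Om:(x-x_0)\cdot\nu(x)>0\}\quad\text{for some }x_0\in\R^d,
\]
because a trapped ray would satisfy $(|X-x_0|^2)''\ge2$. In a ball, for instance, any cap larger than a hemisphere suffices.

We first record that weak solutions exist. This part follows known lines \cite{H,L,WY}.

\begin{Theorem}\label{T0}
Assume \eqref{data} and $f_0\in L^\infty$. Then \eqref{1}-\eqref{5} has a weak solution, for every $\alpha$.
\end{Theorem}

The main result is the following.

\begin{Theorem}\label{T1}
Let $g=0$ and assume {\rm(G)}. There is a constant $C$, depending only on $\Om$ and $\alpha$, such that every weak solution with data \eqref{data} satisfies
\begin{equation}\label{main}
E(t)\le 2E_0\exp\Big(-\frac{\mu\lambda_1t}{9\bar\rho}\Big)+CM\Big(\frac{\bar\rho}t+\frac1{t^2}\Big)
\end{equation}
for almost every $t>0$. In particular, with $\mathcal W_2$ the quadratic Wasserstein distance,
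\begin{equation}\label{wass}
\|\sqrt\rho\,u(t)\|_{L^2(\Om)}+\mathcal W_2\big(f(t),\,n(t)\otimes\delta_{v=0}\big)=O(t^{-1/2}).
\end{equation}
If $\Om\subset B_L$ and $\alpha\le1-\beta$ with $\beta>0$, one can take $C=C_*L^2/\beta^2$ with $C_*$ an absolute constant.
\end{Theorem}

The next theorem concerns sedimentation. The weight of the fluid does not appear in \eqref{2}. The physically relevant case is therefore that of constant $\rho$, where this weight is part of the pressure.

\begin{Theorem}\label{T2}
Let $\Om\subset B_L$, $g\neq0$ and $\alpha\le1-\beta$ with $\beta>0$. There are $C,c>0$, depending only on $L,\beta,g,\mu,\bar\rho$, such that every weak solution with data \eqref{data} satisfies
\[
E(t)+\iint f(t)\le C(E_0+M)e^{-ct}\quad\text{for almost every }t>0.
\]
\end{Theorem}

Finally, we describe the limits of Theorem \ref{T1}.

\begin{Theorem}\label{T3}
Let $g=0$ and $\mu=\bar\rho=1$.
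\begin{itemize}
\item[(a)] Let $\Om$ be the unit disc and $\alpha=0$. There is $c>0$ such that for every $M\ge1$ there is a weak solution with $\rho\equiv1$, smooth data, particle mass $M$ and $E_0\le1$, for which $E(t)\ge c$ for almost every $t\le cM$.
\item[(b)] Let $\Om\subset\T^3$ be the periodic pipe $\{x_1^2+x_2^2<1\}$, where {\rm(G)} fails, and let $\alpha$ be arbitrary. For every $T>0$ there is a weak solution with $\rho\equiv1$, smooth data, $M=1$ and $E_0\le3$, for which $E(t)\ge1/8$ for almost every $t\le T$.
\item[(c)] For any $\Om$ and $\alpha$ there are $c,C>0$ such that for every $T>0$ there is a weak solution with vacuum and $M=1$, for which $cT^{-2}\le E(t)\le CT^{-2}$ on $[0,T]$.
\end{itemize}
\end{Theorem}

\begin{Remark}
By (a), in two dimensions the factor of $M$ in \eqref{main} cannot be replaced by any function that is $o(1/t)$. By (b), without (G) there may be no decay rate in terms of mass and energy, even for a homogeneous fluid. By (c), the best uniform exponent at fixed mass lies between $1$ and $2$. We do not know its value.
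\end{Remark}

\begin{Remark}
Suppose that $\rho_0$ is bounded below by a positive constant. For any $\alpha$ and any $\varepsilon>0$, \eqref{energy} gives
\[
\int_0^\infty\!\!\iint_{\{|u|\le\varepsilon,\ |v|\ge2\varepsilon\}}f|v|^2<\infty,\qquad
\int_0^\infty\operatorname{cap}\{|u(t)|>\varepsilon\}\,dt<\infty .
\]
So energy can survive only in clusters of vanishing capacity. Theorem \ref{T1} excludes this under (G). We do not know whether such clusters can persist in three dimensions when $\alpha\equiv1$.
\end{Remark}

\section{Existence of Global Weak Solutions}

In this section we prove Theorem \ref{T0}. The point that needs care is \eqref{energy} for almost every starting time $s$.

\subsection{Construction of approximate solutions}
Let $X_k$ be the sum of the first $k$ eigenspaces of the Stokes operator. Choose smooth $\rho_0^k$ with $1/k\le\rho_0^k\le\bar\rho+1/k$ and $\rho_0^k\to\rho_0$ almost everywhere. Put $f_0^k=f_0\mathbf 1_{|v|\le k}$ and $\alpha_k=(1-1/k)\alpha$. Define $u_0^k\in X_k$ by
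\[
\int_\Om\rho_0^ku_0^k\cdot\varphi=\int_\Om\sqrt{\rho_0^k}\,\frac{m_0}{\sqrt{\rho_0}}\cdot\varphi\qquad\text{for all }\varphi\in X_k .
\]
The energy of these data is at most $E_0$.

Given $w\in C([0,k];X_k)$, let $\rho$ be the transport of $\rho^k_0$ by $w$. Let $f$ solve the linear Vlasov equation with acceleration $\rho(w-v)+g$, datum $f_0^k$ and reflection coefficient $\alpha_k$. The coefficients are smooth in $(x,v)$ and $\max\alpha_k<1$. By the linear theory \cite{BP,Mi}, there is a unique bounded solution with bounded support in $v$. It has a trace for which Green's formula \eqref{green} holds, and both $f$ and its trace satisfy
\begin{equation}\label{linf}
0\le f\le e^{d(\bar\rho+1)t}\|f_0\|_{L^\infty}.
\end{equation}
Let $u=\mathcal Tw\in C([0,k];X_k)$ solve the linear system of ordinary differential equations
\[
\int_\Om\rho(u_t+w\cdot\nabla u)\cdot\varphi+\mu\int_\Om\nabla u:\nabla\varphi=-\iint\rho f(u-v)\cdot\varphi,\qquad\varphi\in X_k,
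\]
with $u(0)=u_0^k$.

The map $\mathcal T$ sends bounded sets to bounded sets of $W^{1,\infty}(0,k;X_k)$, so it is compact. It is also continuous. Indeed, if $w$ converges uniformly, then so does $\rho$, and $f$ converges weakly-$*$ by uniqueness for the linear problem. This is enough to pass to the limit in the system for $u$.

Suppose that $w=\theta\mathcal Tw$ with $0\le\theta\le1$, and put $u=\mathcal Tw$. Testing with $u$ and with $|v|^2/2+\Phi$, we obtain
\[
\frac{dE}{dt}+\mu\int_\Om|\nabla u|^2+\iint\rho f\big(|u|^2+|v|^2-(1+\theta)u\cdot v\big)\le0 .
\]
The last integrand is nonnegative and $\rho\ge1/k$, so $w$ is bounded independently of $\theta$. Schaefer's theorem gives a fixed point $(\rho_k,u_k,f_k)$. It satisfies \eqref{energy} for all $0\le s<t\le k$.

\subsection{Passage to the limit as $k\to\infty$}
Fix $T>0$. Constants in this subsection may depend on $T$ and the data, but not on $k$. All limits are along a diagonal subsequence.

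By \eqref{energy}, $u_k\rightharpoonup u$ in $L^2(0,T;H_0^1)$. The stability theorem for transport equations (\cite{DL}, \cite[Theorem 2.4]{L}) then gives $\rho_k\to\rho$ in $C([0,T];L^q)$ for all $q<\infty$, and $\rho$ solves \eqref{1}. Splitting the velocity integral at a suitable radius and using \eqref{linf} and \eqref{energy}, we find
\begin{equation}\label{moments}
\Big\|\int f_k\,dv\Big\|_{L^\infty(0,T;L^{5/3})}+\Big\|\int f_k|v|\,dv\Big\|_{L^\infty(0,T;L^{5/4})}\le C .
\end{equation}

\emph{The fluid energy.} For each Stokes eigenfunction $\varphi$, the function $t\mapsto\int\rho_ku_k\cdot\varphi$ is bounded in $H^1(0,T)$ for large $k$. Also $\rho_ku_k$ is bounded in $L^\infty(0,T;L^2)$. Hence $\rho_ku_k\to\rho u$ strongly in $L^2(0,T;\mathcal V')$, where $\mathcal V$ is the space of divergence-free fields in $H^1_0$. Pairing with $u_k$ shows that $\int_0^T\!\int\rho_k|u_k|^2\to\int_0^T\!\int\rho|u|^2$. Since $\sqrt{\rho_k}u_k\rightharpoonup\sqrt\rho u$, we conclude that
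\begin{equation}\label{strong}
\sqrt{\rho_k}\,u_k\to\sqrt\rho\,u\quad\text{in }L^2((0,T)\times\Om).
\end{equation}
By interpolation, $\rho_ku_k\to\rho u$ in $L^2(0,T;L^5)$.

\emph{The particle energy.} Take $\phi=(|v|-R)_+^2$ in \eqref{green}, with $R\ge1$. Where $|u_k|\le R$, the drag term is nonpositive. By \eqref{moments},
\begin{align*}
\frac{d}{dt}\iint f_k(|v|-R)_+^2&\le C\|u_k\mathbf 1_{|u_k|>R}\|_{L^5}+\frac CR\\
&\le CR^{-1/5}\big(1+\|u_k\|_{L^6}^{6/5}\big).
\end{align*}
Therefore
\[
\sup_k\sup_{t\le T}\iint_{\{|v|>2R\}}f_k|v|^2\to0\quad\text{as }R\to\infty .
\]
By \eqref{green} and \eqref{linf}, the functions $t\mapsto\iint f_k\phi$ are equicontinuous for $\phi\in C_c^1$. Thus $f_k(t)\rightharpoonup f(t)$ in $L^1$ for every $t$, the limit is weakly continuous, and the particle energies converge for every $t$.

The traces of $f_k$ converge weakly-$*$ in $L^\infty$, which defines $\gamma$. These convergences, with \eqref{moments}, allow us to pass to the limit in \eqref{green} and in the Galerkin equations. By density we obtain \eqref{mom}.

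By \eqref{strong}, the total energies converge for almost every $t$. Moreover, the bounded functions $\min(\rho_k|u_k-v|^2,R)\mathbf 1_{|v|\le R}$ converge almost everywhere, so their integrals against $f_k$ converge. Letting $R\to\infty$ shows that the drag dissipation is lower semicontinuous. So is the viscous dissipation, and \eqref{energy} follows. This proves Theorem \ref{T0}. \qed

\begin{Remark}\label{sym}
Suppose that $g=0$, that $\rho_0$ and $\alpha$ are constant, and that $m_0$ and $f_0$ are invariant under a group of isometries of $\Om$. Each $X_k$ is stable under this group, and by uniqueness $\mathcal T$ preserves invariant fields. Applying Schaefer's theorem among these fields, we obtain an invariant weak solution.
\end{Remark}

\section{Decay of Weak Solutions}

In this section $(\rho,u,f)$ is an arbitrary weak solution. We first extend \eqref{green} to multipliers of quadratic growth. We then construct the multiplier and prove Theorems \ref{T1} and \ref{T2}.

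\subsection{Admissible multipliers}

\begin{Lemma}\label{L1}
Let $W\in C^1(\overline\Om\times\R^d)$ satisfy
\[
0\le W\le C(1+|v|^2),\qquad v\cdot\nabla_xW\le C(1+|v|^2),\qquad|\nabla_vW|\le C(1+|v|),
\]
and
\begin{equation}\label{sign}
W(x,v)\ge\alpha(x)W(x,v^*)\quad\text{on }\Sigma_+ .
\end{equation}
Then $f\LL W$ is integrable on bounded time intervals, and for $0\le s<t$,
\[
\iint f(t)W\le\iint f(s)W+\int_s^t\!\!\iint f\,\LL W .
\]
\end{Lemma}

\begin{proof}
Let $\chi_R(v)=\chi(|v|/R)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $\phi=\chi_RW$ in \eqref{green}. Since $|v^*|=|v|$, the boundary integrand is nonnegative by \eqref{sign}, and we discard it.

For $R\ge1$ the term $fW\LL\chi_R$ is bounded by
\[
Cf\big(\rho|u-v|+|g|\big)(1+|v|)\mathbf 1_{|v|\ge R},
\]
so its integral tends to zero as $R\to\infty$. The function $f(\rho(u-v)+g)\cdot\nabla_vW$ is integrable, and so is the positive part of $f\,v\cdot\nabla_xW$. Monotone convergence applies to the negative part, and the resulting inequality shows that its integral is finite.
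\end{proof}

The choice $W=1$ shows that $\iint f(t)$ is nonincreasing, hence at most $M$.

\subsection{Construction of the escape function}

\begin{Proposition}\label{P1}
Assume {\rm(G)}. There are $W\in C^1(\overline\Om\times\R^d)$ and $C_0>0$ such that \eqref{sign} holds and
\begin{equation}\label{escape}
v\cdot\nabla_xW\le-|v|^3,\qquad 0\le W\le C_0|v|^2,\qquad|\nabla_vW|\le C_0|v| .
\end{equation}
If $\Om\subset B_L$ and $\alpha\le1-\beta$, one can take $C_0=6L/\beta$.
\end{Proposition}

In the last case the function
\[
W=\frac{2L}\beta|v|^2-|v|\,x\cdot v
\]
satisfies \eqref{escape}, and $W(x,v)-\alpha W(x,v^*)\ge2L|v|^2-(1+\alpha)L|v|^2\ge0$.

For the general case we use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $\pi$ be a compactly supported probability measure on $\T^d\times\R^d$, and let $b$ be a Borel vector field, bounded on the support of $\pi$, with $\Dv(b\pi)=0$. Then there is a probability measure on Lipschitz curves $z:[0,\infty)\to\T^d\times\R^d$ solving $z'=b(z)$ almost everywhere, under which $z(s)$ has law $\pi$ for every $s$. The cited theorem is stated in Euclidean space and on a finite interval. Our form follows by embedding the torus and gluing the laws on successive unit intervals, whose endpoint marginals agree.

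\begin{proof}[Proof of Proposition \ref{P1}]
Consider the compact sets
\[
S=\overline\Om\times\mathbb S^{d-1},\qquad
S_+=\{(x,\omega)\in S:x\in\partial\Om,\ \omega\cdot\nu\ge0\},\qquad
\Lambda=S_+\cap\{x\notin\Gamma\}.
\]
For $A\in C_c^\infty(\T^d\times\R^d)$ define $PA\in C(S)$ and $QA\in C(S_+)$ by
\[
PA=\omega\cdot\nabla_xA(x,\omega),\qquad
QA=-2\int_0^1\nu\cdot\nabla_vA\big(x,\omega-2r(\omega\cdot\nu)\nu\big)\,dr .
\]
Then
\begin{equation}\label{jump}
A(x,\omega^*)-A(x,\omega)=(\omega\cdot\nu)\,QA(x,\omega).
\end{equation}
We claim that some $A$ satisfies $PA>0$ on $S$ and $QA>0$ on $\Lambda$. Steps 1 and 2 prove the claim.

\smallskip
\emph{Step 1: a stationary measure.} Suppose that the claim fails. Then the linear space of pairs $(PA,QA|_\Lambda)$ does not meet the open convex cone of strictly positive pairs in $C(S)\times C(\Lambda)$. By the Hahn-Banach and Riesz theorems, there are finite nonnegative measures $m$ on $S$ and $\sigma$ on $\Lambda$, not both zero, such that
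\[
\int PA\,dm+\int QA\,d\sigma=0\quad\text{for all }A .
\]
Let $\tilde\sigma$ be the image of $2\,dr\otimes\sigma$ under the map $(r,x,\omega)\mapsto(x,\omega-2r(\omega\cdot\nu)\nu)$, with $0\le r\le1$. It is carried by $(\partial\Om\setminus\Gamma)\times\{|v|\le1\}$, and
\[
\int v\cdot\nabla_xA\,dm-\int\nu\cdot\nabla_vA\,d\tilde\sigma=0\quad\text{for all }A .
\]
Normalize so that $\pi=m+\tilde\sigma$ has mass one, and write $m=\theta\pi$ with a Borel function $0\le\theta\le1$. Extending $\nu$ by zero off $\partial\Om$, we have
\[
\Dv(b\pi)=0,\qquad b(x,v)=\big(\theta v,\,-(1-\theta)\nu(x)\big).
\]
At $\pi$-almost every point,
\begin{equation}\label{alt}
\theta>0\ \Longrightarrow\ |v|=1,\qquad\qquad
\theta<1\ \Longrightarrow\ x\in\partial\Om\setminus\Gamma .
\end{equation}

\smallskip
\emph{Step 2: a trapped ray.} By the superposition principle and Fubini's theorem, there is a Lipschitz curve $(x(s),v(s))$, $s\ge0$, in $\overline\Om\times\{|v|\le1\}$ that satisfies \eqref{alt} and
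\[
x'=\theta v,\qquad v'=-(1-\theta)\nu(x)
\]
for almost every $s$. Here $\theta$ is evaluated along the curve. Put $t(s)=\int_0^s\theta$.

We show that $t(s)\to\infty$. Otherwise $x(s)$ converges to a point $x_\infty$, and $\int_0^\infty(1-\theta)=\infty$. By \eqref{alt}, $x_\infty\in\partial\Om$ and
\[
\big(v\cdot\nu(x_\infty)\big)'\le-\tfrac12(1-\theta)\quad\text{for large }s .
\]
This contradicts $|v|\le1$.

Since $|x'|\le t'$, the formula $X(t(s))=x(s)$ defines a Lipschitz curve $X:[0,\infty)\to\overline\Om$. The map $s\mapsto t(s)$ sends $\theta\,ds$ to Lebesgue measure, and $\dot X(t(s))=v(s)$ for $\theta\,ds$-almost every $s$. Hence $|\dot X|=1$ almost everywhere, by \eqref{alt}. For $\zeta\in C_c^\infty(0,\infty)$,
\[
\int_0^\infty\dot X\,\dot\zeta\,dt=\int_0^\infty v(s)\,\frac{d}{ds}\zeta(t(s))\,ds
=\int_0^\infty(1-\theta)\,\nu(x(s))\,\zeta(t(s))\,ds .
\]
Thus $\ddot X=-\nu(X)\lambda$, where $\lambda$ is the image of $(1-\theta)\,ds$ under $s\mapsto t(s)$. This measure is locally finite because $t(s)\to\infty$. By \eqref{alt} it is carried by $\{X\in\partial\Om\setminus\Gamma\}$. So $X$ is a trapped ray, contrary to (G). The claim is proved.

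\smallskip
\emph{Step 3: the multiplier.} Multiply $A$ by a constant so that $PA\ge1$ on $S$, and let $a=\max_S|A|$. The compact set $\{QA\le0\}\subset S_+$ does not meet $\Lambda$. Therefore $\alpha\le1-\varepsilon$ on it, for some $\varepsilon\in(0,1]$. Put
\[
w=a+\frac{2a}\varepsilon-A,\qquad\text{so that }\ w\ge\frac{2a}\varepsilon\ \text{ on }S .
\]
On $S_+$ we have
\[
w(x,\omega)-\alpha w(x,\omega^*)=(1-\alpha)w(x,\omega^*)+\big(A(x,\omega^*)-A(x,\omega)\big).
\]
Where $QA>0$, both terms on the right are nonnegative by \eqref{jump}. Elsewhere the first is at least $2a$ and the second is at least $-2a$.

Now set $W(x,v)=|v|^2w(x,v/|v|)$ and $W(x,0)=0$. This function is $C^1$ and satisfies \eqref{sign}. Moreover $v\cdot\nabla_xW=-|v|^3PA\le-|v|^3$. The other two bounds in \eqref{escape} follow by homogeneity.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We may assume that $E_0>0$. The proof uses $M$ only as an upper bound for the mass, so we may also assume that $M>0$. Let $K(t)=\iint f|v|^2$. Fix $0\le s<t$ outside $\mathcal N$ and a number $V>0$.

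Apply Lemma \ref{L1} to the function $W$ of Proposition \ref{P1}. By the Cauchy-Schwarz inequality, Young's inequality and \eqref{energy},
\begin{align*}
\int_s^t\!\!\iint f|v|^3&\le C_0K(s)+C_0\int_s^t\!\!\iint\rho f|u-v||v|\\
&\le2C_0E(s)+C_0\int_s^t\sqrt{\bar\rho KD}\\
&\le\Big(2C_0+\frac{C_0^2\bar\rho}{2V}\Big)E(s)+\frac V2\int_s^tK .
\end{align*}
Since $V|v|^2\le|v|^3+V^3$, we have $VK\le\iint f|v|^3+V^3M$. It follows that
\begin{equation}\label{Kint}
\frac12\int_s^tK\le\Big(\frac{2C_0}V+\frac{C_0^2\bar\rho}{2V^2}\Big)E(s)+V^2M(t-s).
\end{equation}
For the fluid, the Poincar\'e inequality gives
\begin{equation}\label{fluid}
\frac12\int_s^t\!\!\int_\Om\rho|u|^2\le\frac{\bar\rho}{2\mu\lambda_1}\int_s^tD\le\frac{\bar\rho}{2\mu\lambda_1}E(s).
\end{equation}
We add \eqref{Kint} and \eqref{fluid}. Since $E$ is nonincreasing outside $\mathcal N$, we obtain
\begin{equation}\label{key}
E(t)\le\frac{\tau(V)}{t-s}E(s)+V^2M,\qquad
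\tau(V)=\frac{\bar\rho}{2\mu\lambda_1}+\frac{2C_0}V+\frac{C_0^2\bar\rho}{2V^2}.
\end{equation}

We iterate this inequality, adapting $V$ to the current energy. Set
\[
e_k=2^{-k}E_0,\qquad V_k^2=\frac{e_k}{4M},\qquad t_0=0,\qquad t_{k+1}=t_k+4\tau(V_k).
\]
Then $E(t)\le e_k$ for all $t>t_k$ outside $\mathcal N$. This is clear for $k=0$. If it holds for $k$ and $t>t_{k+1}$, choose $s\notin\mathcal N$ with $t_k<s<t-4\tau(V_k)$. Then \eqref{key} gives $E(t)\le e_k/4+e_k/4=e_{k+1}$.

Given $t>0$ outside $\mathcal N$, choose $k$ with $t_k<t\le t_{k+1}$. Summing the geometric series, we get
\[
t\le\sum_{i=0}^k4\tau(V_i)\le\frac{2\bar\rho}{\mu\lambda_1}(k+1)+55\,C_0\sqrt{\frac M{e_k}}+16\,C_0^2\,\bar\rho\,\frac M{e_k}.
\]
One of the three terms on the right is at least $t/3$. Accordingly,
\[
e_k\le2E_0\,2^{-\mu\lambda_1t/(6\bar\rho)},\qquad\text{or}\qquad
e_k\le\frac{(165\,C_0)^2M}{t^2},\qquad\text{or}\qquad
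e_k\le\frac{48\,C_0^2\,\bar\rho M}t .
\]
Since $E(t)\le e_k$ and $(\log2)/6>1/9$, this proves \eqref{main} with $C=(165\,C_0)^2$. The map $(x,v)\mapsto(x,0)$ transports $f(t)$ to $n(t)\otimes\delta_{v=0}$ at quadratic cost $K(t)$, which gives \eqref{wass}. \qed

\subsection{Proof of Theorem \ref{T2}}
Let
\[
H=1+\frac{|v|^2}2+\Phi,\qquad A=(x+\kappa g)\cdot v,\qquad\kappa=\frac{1+L|g|}{|g|^2}.
\]
The function $H$ is invariant under reflection and is annihilated by $v\cdot\nabla_x+g\cdot\nabla_v$. On the other hand,
\[
(v\cdot\nabla_x+g\cdot\nabla_v)A=|v|^2+g\cdot x+\kappa|g|^2\ge1+|v|^2 .
\]
We have $|A|\le C_1H$ with $C_1=L+\kappa|g|$. Therefore $W=2C_1\beta^{-1}H-A$ is nonnegative and satisfies \eqref{sign}, as well as the other hypotheses of Lemma \ref{L1}. Moreover,
\begin{align*}
\LL W&\le-(1+|v|^2)+C\rho|u-v|(1+|v|)\\
&\le-\tfrac12(1+|v|^2)+C\bar\rho\,\rho|u-v|^2 .
\end{align*}
Let $Z(t)=E(t)+\iint f(t)$. For $s<t$ outside $\mathcal N$, Lemma \ref{L1} and \eqref{energy} give
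\[
\int_s^t\!\!\iint f(1+|v|^2)\le CZ(s).
\]
Estimate \eqref{fluid} remains valid, and $\lambda_1$ is bounded below in terms of $L$. Since $Z$ is nonincreasing outside $\mathcal N$, we obtain
\[
(t-s)Z(t)\le\int_s^tZ\le C_2Z(s).
\]
Thus $Z(t)\le Z(s)/2$ whenever $t-s\ge2C_2$. The theorem follows by iteration. \qed

\section{Examples of Slow Decay}

In this section we prove Theorem \ref{T3}. Let $\rho\equiv1$, $\mu=1$ and $g=0$. For a divergence-free field $\varphi\in C_c^\infty(\Om;\R^d)$ put
\[
J(t)=\int_\Om u\cdot\varphi+\iint f\,v\cdot\varphi .
\]
Take $\phi=\chi_R\,v\cdot\varphi$ in \eqref{green}, let $R\to\infty$, and add \eqref{mom}. The drag terms cancel, and for almost every $t$,
\begin{equation}\label{J}
J(t)-J(0)=\int_0^t\!\!\int_\Om\Big(u\otimes u+\int_{\R^d} f\,v\otimes v\,dv-\nabla u\Big):\nabla\varphi .
\end{equation}

\subsection{A heavy rotating cloud}
To prove (a), take $m_0=0$ and a smooth rotation invariant $f_0\ge0$ of mass $M$, supported in
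\[
\Big\{\tfrac14<|x|<\tfrac12,\quad|v|<M^{-1/2},\quad v\cdot x^\perp>\tfrac18M^{-1/2}\Big\}.
\]
Then $E_0\le1/2$. By Remark \ref{sym} there is a rotation invariant weak solution. Its velocity is divergence-free and has no flux through circles centered at the origin, so $x\cdot u=0$.

Let $\varphi=\eta(|x|)x^\perp$, where $\eta$ is smooth, equals $1$ on $[0,1/2]$ and vanishes near $1$. For every vector $\xi$,
\[
\xi\otimes\xi:\nabla\varphi=\frac{\eta'(|x|)}{|x|}\,(\xi\cdot x)(\xi\cdot x^\perp).
\]
This vanishes for $\xi=u$. For $\xi=v$ it is bounded by $C|u-v||v|$, because $v\cdot x=(v-u)\cdot x$. By \eqref{J} and \eqref{energy},
\[
|J(t)-J(0)|\le C\int_0^t\sqrt D\,\big(1+\sqrt{E}\big)\le C\sqrt t .
\]
On the other hand, $J(0)\ge\sqrt M/8$, and $J(t)\le C\sqrt{ME(t)}$ since $M\ge1$. The constants do not depend on $M$. If $c$ is small enough, we conclude that $E(t)\ge c$ for almost every $t\le cM$.

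\subsection{A thin jet in a pipe}
To prove (b), write $x_h=(x_1,x_2)$ and $v_h=(v_1,v_2)$, and first let $\alpha=0$. For $0<r<1/8$ take $m_0=0$ and a smooth $f_0\ge0$ of mass one, supported in
\[
\{|x_h|\le r,\quad|v_h|\le r,\quad1\le v_3\le2\}.
\]
Then $E_0\le3$. We choose $f_0$ invariant under translations along the axis and under the action of $O(2)$ on $(x_h,v_h)$. Remark \ref{sym} gives an invariant weak solution. By symmetry and incompressibility, $u=U(t,|x_h|)e_3$.

The function
\[
W=(|v_h|-r)_+^2+(|x_h+v_h|-2r)_+^2
\]
vanishes on the support of $f_0$ and satisfies $\LL W=-2|v_h|(|v_h|-r)_+\le0$. By Lemma \ref{L1}, $f(t)$ is supported in $\{|x_h|\le3r\}$ for all $t$. In particular no particle reaches the wall, and the triple is a weak solution for every $\alpha$.

A point has zero capacity in the plane. Hence there are $\eta_r\in C_c^\infty(\{|x_h|<1\})$, equal to $1$ for $|x_h|\le4r$, with $\|\eta_r\|_{H^1}\to0$ as $r\to0$. Take $\varphi=\eta_re_3$ in \eqref{J}. Both quadratic terms vanish, and $J(0)\ge1$. By \eqref{energy}, for almost every $t\le T$,
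\[
\iint f(t)\,v_3\ge1-C(1+\sqrt T)\|\eta_r\|_{H^1}\ge\frac12
\]
if $r$ is small enough. The Cauchy-Schwarz inequality then gives $E(t)\ge1/8$.

\subsection{Free flight in a vacuum}
To prove (c), fix a ball $B(x_0,3r)$ with closure in $\Om$. Let $\rho_0=0$ in this ball and $\rho_0=1$ outside it, and let $m_0=0$. Take a smooth $f_0\ge0$ of mass one, supported in
\[
B(x_0,r)\times\Big\{\frac r{2T}\le|v|\le\frac rT\Big\}.
\]
On $[0,T]$ the triple $\rho=\rho_0$, $u=0$, $f=f_0(x-tv,v)$ solves the system, because the particles stay in the vacuum. Its energy is constant and lies between $r^2/(8T^2)$ and $r^2/(2T^2)$. We continue it beyond time $T$ by Theorem \ref{T0}. This completes the proof of Theorem \ref{T3}. \qed

\end{document}
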